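\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Dt}{\partial_t}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\divv}{div}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\title[Pressure and one boundary vorticity value]
{A short proof that pressure and one boundary value of vorticity determine the 2D Navier--Stokes dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ilyin, Kalantarov, Kostianko and Zelik proved that finitely many linear functionals of the pressure, together with the vorticity at one boundary point, are determining for the 2D Navier--Stokes equations in a bounded smooth domain. We give a short and elementary proof of this theorem. It needs no computation with the geometry of the boundary and quotes no observability or unique continuation theorem.
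\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{s0}

There are several ways to make precise the idea that a dissipative PDE has only finitely many relevant degrees of freedom. One can look for an inertial manifold, or estimate the dimension of the global attractor, see \cite{BV92,T97,Z14}. One can also ask for finitely many scalar observations whose large time behaviour fixes that of the solution. Such observations are called \emph{determining functionals}. The first examples were the low Fourier modes of a planar viscous flow \cite{FP67,Lad72}, and the general theory is presented in \cite{Chu,KKZ}.

The usual determining functionals measure the velocity. For the Navier--Stokes problem
\begin{equation}\label{0.NS}
\Dt u+(u,\nabla)u+\nabla p=\nu\Delta u+g,\qquad \divv u=0,\qquad u\big|_{\partial\Omega}=0
\end{equation}
in a bounded smooth domain $\Omega\subset\R^2$, one would like to measure the pressure instead. How much the pressure knows about the velocity is a delicate question, see \cite{R13,Oz}. Ilyin, Kalantarov, Kostianko and Zelik \cite{IKKZ} showed that \eqref{0.NS} has a determining system of the form
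$$
\{F_1(p),\dots,F_N(p)\}\cup\{\curl u\big|_{\mathtt x=\mathtt x_0}\}.
$$
Here $\mathtt x_0$ is any point of $\partial\Omega$, the $F_i$ are linear, and $N$ is about twice the fractal dimension of the attractor.

Their proof, the only one we know of, considers the difference $w$ of two solutions with the same observations and has two steps. The first shows that $\partial_nw=0$ on the boundary. For this, a linear system is solved for the six second derivatives of $w$ on the boundary, an ODE of Frenet type is derived for $\partial_nw$ and integrated, and the phase of its solution is identified. The second step deduces $w=0$ from an observability inequality for parabolic systems, which is quoted from the literature and rests on Carleman estimates.

Our aim is a simpler proof of the same theorem. We keep the two-step plan of \cite{IKKZ} and replace the argument in each step.

The first step reduces to one identity. For a solenoidal field, $\Delta w$ is the rotated gradient of $\curl w$, and the equation says that $\Delta w=0$ on the wall. So $\curl w$ is constant along the wall, and one measurement makes it zero. The link between pressure and vorticity on a no-slip wall is classical in fluid mechanics, see \cite{Li63}. The closest statement we know is in Franzina \cite{Fr24}, where the condition $\partial_np=0$ for a single flow is identified with constancy of its boundary vorticity.

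The second step reduces to three integrations by parts. Trajectories on the attractor are bounded on the whole time axis, so the factor $e^{-|t|}$ makes them square integrable. No localization in time is then needed, and the explicit time independent weight $e^{\lambda/|\mathtt x|}$ suffices. The method is Carleman's \cite{Car39}, radial weights of this kind are standard (see e.g. \cite{Pr60}), and parabolic unique continuation is known in much greater generality \cite{Miz58,SS87}. We claim no novelty for that principle. The point is that the case needed here can be proved from scratch in about a page.

Sections \ref{s1} and \ref{s2} contain the background on the attractor and on determining functionals. The theorem is stated and proved in Section \ref{s3}. Section \ref{s4}, which is not needed for the proof, shows that the vorticity functional can be dropped for generic smooth forces and lists what remains open.

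\section[Preliminaries I. The attractor and the pressure]{Preliminaries I. 2D Navier--Stokes equations:\\ the attractor, regularity and pressure}\label{s1}

Throughout, $\Omega\subset\R^2$ is a bounded domain with smooth boundary, not necessarily simply connected, $\nu>0$, and $g\in L^2(\Omega)$ is independent of time. We write $\mathtt x=(x,y)$ and $\curl V=\partial_yV_1-\partial_xV_2$. The phase space is
$$
H:=\{u\in [L^2(\Omega)]^2:\ \divv u=0,\ u\cdot n\big|_{\partial\Omega}=0\},
$$
and $\Pi$ is the orthogonal projector onto $H$. We use the following textbook facts, see \cite{BV92,CF88,T97}. The regularity in time follows from the time analyticity of solutions \cite[Chapter 12]{CF88}.

\begin{theorem}\label{Th1}
Problem \eqref{0.NS} generates a semigroup of continuous maps $S(t):H\to H$. Every trajectory $u(t)=S(t)u_0$ belongs to $C^1((0,\infty);H^2\cap H^1_0)$, and
\begin{equation}\label{1.reg}
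\|u(t)\|_{H^2}+\|\Dt u(t)\|_{H^1}\le Q(\|u_0\|_H),\qquad t\ge1,
\end{equation}
with a monotone function $Q$. The semigroup has a compact global attractor $\A$, which is the union of all complete trajectories bounded in $H$. Its fractal dimension satisfies $\dim_f(\A,H^2)=\dim_f(\A,H)<\infty$. Problem \eqref{0.NS} also has a stationary solution $G\in H\cap H^1_0\cap H^2$.
\end{theorem}

We fix such a $G$, with pressure $q$. Then
$$
-\nu\Delta(u-G)+\nabla(p-q)=(G,\nabla)G-(u,\nabla)u-\Dt u .
$$
In two dimensions $H^2\cdot H^1\subset H^1$, so the right-hand side is bounded in $H^1$ by \eqref{1.reg}. A solution of the Stokes problem with zero boundary values and right-hand side $f$ is bounded in $H^3$ by $C\|f\|_{H^1}$, see \cite[Chapter I, \S2]{T77}. Hence, with a larger $Q$,
\begin{equation}\label{1.H3}
\|u(t)-G\|_{H^3}\le Q(\|u_0\|_H),\qquad t\ge1.
\end{equation}
For trajectories on $\A$, the bounds \eqref{1.reg} and \eqref{1.H3} hold uniformly in $t\in\R$.

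We normalize the pressure to have zero mean. Then $p(t)=P(u(t))$, where
$$
\nabla P(u)=(I-\Pi)\big(\nu\Delta u-(u,\nabla)u+g\big),\qquad \int_\Omega P(u)\,d\mathtt x=0.
$$
The map $P:H\cap H^2\to H^1$ is Lipschitz on bounded sets, which gives the following bound.

\begin{corollary}\label{Cor1}
The set $\A_p:=P(\A)$ is compact in $H^1(\Omega)$, and $\dim_f(\A_p,H^1)\le\dim_f(\A,H)<\infty$.
\end{corollary}

\section{Preliminaries II. Separating and determining systems}\label{s2}

The functionals we use are not defined on all of $H$. They are defined on
$$
X:=\{u\in H:\ u-G\in H^{5/2}(\Omega)\},
$$
which we equip with the distance $\|u_1-u_2\|_{H^{5/2}}$. By \eqref{1.H3}, this set contains $\A$ and every trajectory from time $t=1$ on.

\begin{definition}
Let $\F$ be a finite system of functionals on $X$. It is \emph{separating} if two complete trajectories on $\A$ coincide whenever $F(u_1(t))=F(u_2(t))$ for all $F\in\F$ and $t\in\R$. It is \emph{asymptotically determining} if, for any two trajectories, $\|u_1(t)-u_2(t)\|_H\to0$ as $t\to\infty$ whenever $F(u_1(t))-F(u_2(t))\to0$ for all $F\in\F$.
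\end{definition}

The next fact is standard, see \cite{KKZ}. We repeat the argument because it is usually stated for functionals continuous on $H$.

\begin{proposition}\label{Prop2}
A separating system of functionals which are continuous on $X$ is asymptotically determining.
\end{proposition}

\begin{proof}
Suppose that $F(u_1(t))-F(u_2(t))\to0$ for all $F\in\F$, but $\|u_1(t_k)-u_2(t_k)\|_H\ge\varepsilon>0$ for some $t_k\to\infty$. By \eqref{1.reg}, \eqref{1.H3} and the Arzel\`a--Ascoli theorem, along a subsequence $u_i(t_k+t)\to U_i(t)$ in $X$ for every $t\in\R$. The limits are bounded complete trajectories, so they lie on $\A$. By continuity, $F(U_1(t))\equiv F(U_2(t))$ for all $F\in\F$. Thus $U_1\equiv U_2$, which contradicts $\|U_1(0)-U_2(0)\|_H\ge\varepsilon$.
\end{proof}

\begin{definition}[\cite{IKKZ}]
Continuous functionals $F_1,\dots,F_N$ on $H^1(\Omega)$ are \emph{pressure separating} if the pressures $p_1,p_2$ of two complete trajectories on $\A$ coincide whenever $F_i(p_1(t))=F_i(p_2(t))$ for all $i$ and all $t\in\R$.
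\end{definition}

Ma\~n\'e's theorem, in the form given in \cite{HK99}, states that if a compact subset of a Hilbert space has fractal dimension less than $d\in\mathbb N$, then a prevalent set of bounded linear maps into $\R^{2d}$ is injective on it. As in \cite{IKKZ}, we apply it to $\A_p$.

\begin{corollary}\label{Cor2}
If $d\in\mathbb N$ and $\dim_f(\A_p,H^1)<d$, then there is a pressure separating system of $2d$ bounded linear functionals on $H^1(\Omega)$.
\end{corollary}

\section{Main result}\label{s3}

Fix any point $\mathtt x_0\in\partial\Omega$ and set
\begin{equation}\label{3.W}
W(u):=\curl(u-G)\big|_{\mathtt x=\mathtt x_0}.
\end{equation}
This is the vorticity functional of \cite{IKKZ}. It is continuous on $X$ because $H^{5/2}(\Omega)\subset C^1(\bar\Omega)$. The following statement is the main theorem of that paper.

\begin{theorem}\label{Th3}
Let $F_1,\dots,F_N$ be pressure separating, for instance the $2d$ linear functionals of Corollary \ref{Cor2}. Then the system
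$$
\F:=\{F_1(P(u)),\dots,F_N(P(u)),W(u)\}
$$
is separating on $\A$ and asymptotically determining.
\end{theorem}

\begin{proof}
By Proposition \ref{Prop2}, it suffices to prove separation. Let $u_1,u_2$ be complete trajectories on $\A$ on which the functionals of $\F$ agree at all times. Then $p_1\equiv p_2$. So $w:=u_1-u_2$ and $\omega:=\curl w$ satisfy
\begin{equation}\label{3.eq}
\nu\Delta w=\Dt w+(u_1,\nabla)w+(w,\nabla)u_2,\qquad \divv w=0,\qquad \omega(t,\mathtt x_0)=0 .
\end{equation}
By \eqref{1.H3}, $w(t)$ is bounded in $H^3\cap H^1_0$. Let $\Gamma$ be the component of $\partial\Omega$ containing $\mathtt x_0$.

\begin{lemma}\label{Lem3}
For every $t$, $\nabla w(t)=0$ on $\Gamma$.
\end{lemma}

\begin{proof}[Proof of the lemma]
The three terms on the right of the first equation in \eqref{3.eq} lie in $H^1$ and have zero trace, since $\Dt w$, $u_1$ and $w$ vanish on $\partial\Omega$. As $\divv w=0$, we get
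$$
(\partial_y\omega,-\partial_x\omega)=\Delta w=0\quad\text{on }\partial\Omega .
$$
Hence $\omega\in H^2(\Omega)$ is constant on $\Gamma$, and the constant is $\omega(t,\mathtt x_0)=0$. Let $\tau$ and $n$ be the unit tangent and normal. On $\Gamma$ we have $\partial_\tau w=0$, and therefore $n\cdot\partial_nw=\divv w=0$ and $\tau\cdot\partial_nw=\pm\omega=0$.
\end{proof}

Take an open disc $B$ centred at $\mathtt x_0$ with $B\cap\partial\Omega\subset\Gamma$, and extend $w$, $u_1$, $u_2$ by zero to the connected open set $D:=\Omega\cup B$. By the lemma, $w(t)$ is bounded in $H^2(D)$, and the first equation in \eqref{3.eq} holds almost everywhere in $D$. By \eqref{1.reg}, $\Dt w(t)$ is bounded in $L^2(D)$, $u_1(t)$ in $L^\infty(D)$, and $\nabla u_2(t)$ in $L^4(D)$. Finally, $w=0$ on the nonempty open set $B\setminus\bar\Omega$ at all times. The next proposition, with $b=|\nabla u_2|$, thus gives $w\equiv0$.

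\begin{proposition}\label{Prop3}
Let $D\subset\R^2$ be open and connected. Suppose that $w\in L^\infty(\R;H^2(D))$, $\Dt w\in L^\infty(\R;L^2(D))$ and
$$
|\Dt w-\nu\Delta w|\le K|\nabla w|+b|w|,
$$
where $K$ is a constant and $0\le b\in L^\infty(\R;L^4(D))$. If $w=0$ on $\R\times O$ for some nonempty open set $O\subset D$, then $w\equiv0$.
\end{proposition}

\begin{proof}[Proof of the proposition]
Let $Z$ be the open set of points of $D$ having a neighbourhood on which $w$ vanishes for all $t$. It is enough to show that
\begin{equation}\label{3.claim}
a\in Z,\quad \bar B(a,2R)\subset D\qquad\Longrightarrow\qquad B(a,R)\subset Z .
\end{equation}
Indeed, \eqref{3.claim} implies that $Z$ is closed in $D$, and so $Z=D$.

Put $r=|\mathtt x-a|$. Choose $\chi\in C_0^\infty(B(a,2R))$ equal to $1$ on $B(a,R)$, and for $\lambda\ge1$ define
$$
V:=e^{-|t|}\chi w,\qquad z:=e^{\lambda/r}V,\qquad E:=\|\nabla z\|^2+\lambda^2\|z\|^2 .
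$$
Norms and inner products without a subscript are those of $L^2(\R\times\R^2)$, and constants do not depend on $\lambda$. Since $a\in Z$, the function $z$ is supported in a fixed annulus $0<\rho\le r\le2R$, where all powers of $r$ are bounded above and below. The product rule gives
\begin{equation}\label{3.V}
|\Delta V-\nu^{-1}\Dt V|\le C|\nabla V|+C(1+b)|V|+h,
\end{equation}
where $h:=Ce^{-|t|}(|w|+|\nabla w|)\mathbf 1_{\{R\le r\le 2R\}}\in L^2$. It also gives
$$
e^{\lambda/r}(\Delta V-\nu^{-1}\Dt V)=L_1z+L_2z+3\lambda r^{-3}z,
$$
where
$$
L_1z:=\Delta z+\lambda^2r^{-4}z,\qquad
L_2z:=2\lambda r^{-2}\partial_rz-4\lambda r^{-3}z-\nu^{-1}\Dt z .
$$
We have $e^{\lambda/r}|\nabla V|\le|\nabla z|+C\lambda|z|$, and $\|bz\|^2\le CE$ because $H^1\subset L^4$. Multiplying \eqref{3.V} by $e^{\lambda/r}$, we obtain
\begin{equation}\label{3.up}
2\langle L_1z,L_2z\rangle\le\|L_1z+L_2z\|^2\le CE+Ce^{2\lambda/R}.
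\end{equation}

The left-hand side can be computed exactly. Write $\Delta=\partial_r^2+r^{-1}\partial_r+r^{-2}\partial_\theta^2$ and integrate by parts. All integrals below are taken with respect to $d\mathtt x\,dt=r\,dr\,d\theta\,dt$:
\begin{align*}
\langle L_1z,\,2r^{-2}\partial_rz\rangle&=\iint r^{-3}\big(6|\partial_rz|^2-3|\nabla z|^2+5\lambda^2r^{-4}|z|^2\big),\\
\langle L_1z,\,-4r^{-3}z\rangle&=\iint r^{-3}\big(4|\nabla z|^2-4\lambda^2r^{-4}|z|^2-18r^{-2}|z|^2\big),\\
\langle L_1z,\,\Dt z\rangle&=\frac12\iint\Dt\big(\lambda^2r^{-4}|z|^2-|\nabla z|^2\big)=0 .
\end{align*}
The second line uses $\Delta r^{-3}=9r^{-5}$. These computations are valid for smooth compactly supported $z$, and the resulting identities extend by density to our $z\in L^2(\R;H^2)\cap H^1(\R;L^2)$. Combining them, we find that for large $\lambda$
\begin{equation}\label{3.low}
\langle L_1z,L_2z\rangle=\lambda\iint r^{-3}\Big(|\nabla z|^2+6|\partial_rz|^2+\Big(\frac{\lambda^2}{r^4}-\frac{18}{r^2}\Big)|z|^2\Big)\ge c\lambda E
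\end{equation}
with $c>0$. By \eqref{3.up} and \eqref{3.low}, $\lambda E\le Ce^{2\lambda/R}$ for large $\lambda$. On $B(a,R)$ we have $|z|\ge e^{\lambda/R}e^{-|t|}|w|$, so
$$
\int_\R\int_{B(a,R)}e^{-2|t|}|w|^2\,d\mathtt x\,dt\le e^{-2\lambda/R}\lambda^{-2}E\le C\lambda^{-3}.
$$
Letting $\lambda\to\infty$ proves \eqref{3.claim}.
\end{proof}

Thus $u_1\equiv u_2$, and $\F$ is separating.
\end{proof}

\section{Concluding remarks and open problems}\label{s4}

\begin{remark}
The observability inequality used in \cite{IKKZ} is quantitative and works on finite time intervals. Proposition \ref{Prop3} has neither property. Theorem \ref{Th3} does not need them, since separation concerns bounded complete trajectories only. This is what allows the second step to be so short.
\end{remark}

It is asked in \cite{IKKZ} whether $W$ can be omitted when $\Omega$ is smooth. We give a partial answer using the known Monge--Amp\`ere relation between the pressure and the stream function, see \cite{R13,Oz,IKKZ}. Let $\kappa$ be the curvature of $\partial\Omega$. It is not identically zero, so the hypothesis below holds for an open dense set of smooth forces.

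\begin{proposition}
Let $g\in C^\infty(\bar\Omega)$, and suppose that $\kappa\curl g\ne0$ at some point $\mathtt x_0\in\partial\Omega$. Then Theorem \ref{Th3} remains true without the functional $W$.
\end{proposition}

\begin{proof}
For smooth $g$, trajectories on $\A$ are smooth in $\R\times\bar\Omega$, see \cite{T97}. Let $u_1,u_2$ be two of them with $p_1\equiv p_2$, and keep the notation $w$, $\omega$. By Theorem \ref{Th3} and Proposition \ref{Prop2}, it suffices to show that $\omega(t,\mathtt x_0)\equiv0$. If this fails, then $\kappa\omega\ne0$ on $I\times\gamma$ for some open time interval $I$ and some open boundary arc $\gamma\ni\mathtt x_0$.

Fix $t\in I$. Near $\gamma$, write $u_1+u_2=(\phi_y,-\phi_x)$ and $w=(\psi_y,-\psi_x)$, where $\phi$, $\psi$ and their gradients vanish on $\gamma$. The divergence of the first equation in \eqref{3.eq} gives
\begin{equation}\label{4.MA}
\phi_{11}\psi_{22}+\phi_{22}\psi_{11}-2\phi_{12}\psi_{12}=0,
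\end{equation}
where the subscripts denote entries of the Hessian in any orthonormal frame. Let $\delta$ be the distance to $\partial\Omega$, and take $e_1=\nabla\delta$ and $e_2\perp e_1$. Then $D^2\delta=-\kappa\,e_2\otimes e_2+O(\delta)$. If $\phi=\alpha\delta^k$ with $\alpha$ smooth and $k\ge2$, it follows that
\begin{gather*}
\phi_{11}=k(k-1)\alpha\delta^{k-2}+O(\delta^{k-1}),\qquad \phi_{12}=O(\delta^{k-1}),\\
\phi_{22}=-k\kappa\alpha\delta^{k-1}+O(\delta^{k}).
\end{gather*}
The same formulas with $k=2$ apply to $\psi=\beta\delta^2$, where $2\beta=\omega$ on $\gamma$. So \eqref{4.MA} reads $-2k^2\kappa\alpha\beta\,\delta^{k-1}=O(\delta^k)$. Hence $\alpha=0$ on $\gamma$, and $\phi$ is divisible by $\delta^{k+1}$.

By induction from $k=2$, the sum $u_1+u_2$ vanishes to infinite order on $I\times\gamma$. Now add the vorticity equations for $u_1$ and $u_2$ and evaluate at $\mathtt x_0$, where $u_1=u_2=0$. This gives $\curl g(\mathtt x_0)=0$, a contradiction.
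\end{proof}

\begin{remark}
We do not know whether $W$ can be omitted for every $g\in L^2(\Omega)$. Our argument also leaves untouched two other questions raised in \cite{IKKZ}: the case of periodic boundary conditions, and whether a single functional of the pressure suffices for generic forces.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BV92} A. Babin and M. Vishik, \emph{Attractors of Evolution Equations}, North-Holland, Amsterdam, 1992.

\bibitem{Car39} T. Carleman, Sur un probl\`eme d'unicit\'e pour les syst\`emes d'\'equations aux d\'eriv\'ees partielles \`a deux variables ind\'ependantes, \emph{Ark. Mat. Astr. Fys.} \textbf{26B} (1939), no. 17, 1--9.

\bibitem{Chu} I. Chueshov, Theory of functionals that uniquely determine the asymptotic dynamics of infinite-dimensional dissipative systems, \emph{Russian Math. Surveys} \textbf{53} (1998), 731--776.

\bibitem{CF88} P. Constantin and C. Foias, \emph{Navier--Stokes Equations}, University of Chicago Press, Chicago, 1988.

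\bibitem{FP67} C. Foias and G. Prodi, Sur le comportement global des solutions non-stationnaires des \'equations de Navier--Stokes en dimension 2, \emph{Rend. Sem. Mat. Univ. Padova} \textbf{39} (1967), 1--34.

\bibitem{Fr24} G. Franzina, Boundary vorticity of incompressible 2D flows, arXiv:2406.01351.

\bibitem{HK99} B. Hunt and V. Kaloshin, Regularity of embeddings of infinite-dimensional fractal sets into finite-dimensional spaces, \emph{Nonlinearity} \textbf{12} (1999), 1263--1275.

\bibitem{IKKZ} A. Ilyin, V. Kalantarov, A. Kostianko and S. Zelik, Restoring the Navier--Stokes dynamics by determining functionals depending on pressure, arXiv:2402.09566.

\bibitem{KKZ} V. Kalantarov, A. Kostianko and S. Zelik, Determining functionals and finite-dimensional reduction for dissipative PDEs revisited, \emph{J. Differential Equations} \textbf{345} (2023), 78--103.

\bibitem{Lad72} O. Ladyzhenskaya, A dynamical system generated by the Navier--Stokes equations, \emph{Zap. Nauchn. Sem. LOMI} \textbf{27} (1972), 91--115.

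\bibitem{Li63} M. J. Lighthill, Introduction. Boundary layer theory, in: \emph{Laminar Boundary Layers} (L. Rosenhead, ed.), Oxford University Press, 1963, 46--113.

\bibitem{Miz58} S. Mizohata, Unicit\'e du prolongement des solutions pour quelques op\'erateurs diff\'erentiels paraboliques, \emph{Mem. Coll. Sci. Univ. Kyoto Ser. A Math.} \textbf{31} (1958), 219--239.

\bibitem{Oz} W. O\.za\'nski, A generalised comparison principle for the Monge--Amp\`ere equation and the pressure in 2D fluid flows, arXiv:1611.06157.

\bibitem{Pr60} M. Protter, Unique continuation for elliptic equations, \emph{Trans. Amer. Math. Soc.} \textbf{95} (1960), 81--91.

\bibitem{R13} J. Robinson, Attractors and finite-dimensional behaviour in the 2D Navier--Stokes equations, \emph{ISRN Math. Anal.} (2013), Article 291823.

\bibitem{SS87} J.-C. Saut and B. Scheurer, Unique continuation for some evolution equations, \emph{J. Differential Equations} \textbf{66} (1987), 118--139.

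\bibitem{T77} R. Temam, \emph{Navier--Stokes Equations: Theory and Numerical Analysis}, AMS Chelsea, Providence, 2001.

\bibitem{T97} R. Temam, \emph{Infinite-Dimensional Dynamical Systems in Mechanics and Physics}, 2nd ed., Springer, New York, 1997.

\bibitem{Z14} S. Zelik, Inertial manifolds and finite-dimensional reduction for dissipative PDEs, \emph{Proc. Roy. Soc. Edinburgh Sect. A} \textbf{144} (2014), 1245--1327.

\end{thebibliography}

\end{document}
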